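\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem{Cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\bbc}{\mathbb C}
\newcommand{\bbe}{\mathbb E}
\newcommand{\bbp}{\mathbb P}
\newcommand{\mc}{\mathcal C}
\newcommand{\mg}{\mathcal G}
\newcommand{\mh}{\mathcal H}
\newcommand{\mj}{\mathcal J}
\newcommand{\xra}{\xrightarrow}
\newcommand{\udim}{\operatorname{\mathbf{dim}}}
\DeclareMathOperator{\mt}{mt}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\coind}{coind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\title[The cluster multiplication theorem]{On the cluster multiplication theorem for arbitrary 2-Calabi--Yau categories with cluster-tilting objects}
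\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13F60, 16G20; Secondary 18G80}
\keywords{2-Calabi--Yau, cluster character, constructible cones}

\begin{abstract}
The most general known cluster multiplication theorems assume that the (stable) category is Hom-finite and has constructible cones. We show that constructibility is automatic, and we prove the multiplication theorem in every Krull--Schmidt 2-Calabi--Yau extriangulated category over $\bbc$ with a cluster-tilting object. In particular, it holds for every quiver with potential, Jacobi-finite or not.
\end{abstract}

\maketitle

\section*{Introduction}
Cluster characters pass from categories to the cluster algebras of Fomin and Zelevinsky \cite{FZ}. The first one was defined by Caldero and Chapoton \cite{CC}. It attaches a Laurent polynomial $X_M$ to each object $M$ of a cluster category. A cluster multiplication theorem expresses $X_LX_M$ through the middle terms of the extensions between $L$ and $M$. Such a theorem was proved for finite type by Caldero and Keller \cite{CK}, for affine type by Hubery \cite{Hu}, and for all acyclic quivers by Xiao and Xu \cite{XX} and by Xu \cite{Xu}. An analogue for preprojective algebras is given in \cite{GLS}.

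Palu \cite{Pa1,Pa2} extended the character and the theorem to Hom-finite 2-Calabi--Yau triangulated categories with a cluster-tilting object. Keller, Plamondon and Qin \cite{KPQ} refined his formula to
\begin{equation}\label{KPQ}
\dim V\cdot X_LX_M=\int_{[\varepsilon]\in\bbp V}X_{\mt(\varepsilon)}+\int_{[\eta]\in\bbp\bbe(M,L)\setminus\bbp V^{\perp}}X_{\mt(\eta)}.
\end{equation}
Here $V$ is a subspace of $\bbe(L,M)=\mathrm{Ext}^1(L,M)$, $\mt$ denotes the middle term, and the integrals are taken with respect to the Euler characteristic. They also treated Frobenius exact categories. Recently Ding, Xu and Zhou \cite{DXZ} proved \eqref{KPQ} for Hom-finite Frobenius extriangulated categories, and a motivic variant is given in \cite{XXY}.

Two restrictions remain in \cite{Pa2,KPQ,DXZ}. The (stable) category is assumed to have \emph{constructible cones}, a property which Palu verified in two families of examples by using explicit models. It is also assumed to be Hom-finite, which excludes Jacobi-infinite quivers with potential. For these, Plamondon \cite{Pl1} constructed a character and proved the formula when $\dim\bbe(L,M)=1$.

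In this paper we remove both restrictions. Our main result, Theorem \ref{main}, contains \eqref{KPQ} and holds in every Krull--Schmidt 2-Calabi--Yau extriangulated category with a cluster-tilting object. It goes beyond the earlier results in three ways. First, constructibility becomes a theorem: every Hom-finite Krull--Schmidt triangulated category over $\bbc$ has constructible cones, whether or not it has an enhancement. Second, only the extension spaces have to be finite-dimensional. Third, the category need not be triangulated or Frobenius. The last two points give the theorem for all quivers with potential, and so for all skew-symmetric cluster algebras.

The main difficulty is that middle terms are not functorial, so the axioms provide no family of middle terms over $\bbe(L,M)$. Over a line we construct one by iterating a reflection of the Kronecker quiver in the style of \cite{BGP}. The families over different lines agree only up to automorphisms. We show that these automorphisms are unipotent, and this allows us to glue the families. The deduction of the formula from a pair of orthogonal subspaces follows the idea of \cite{CK,GLS,Xu,Pa2}.

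Section \ref{prelim} fixes notation and defines the character. Section \ref{constr} proves that middle terms are constructible. Section \ref{orth} studies the extensions along which a pair of submodules lifts. Section \ref{mainsec} contains the main theorem, its special cases and a Jacobi-infinite example.

\section{Preliminaries}\label{prelim}
\subsection{Euler characteristics and regular functions}
All varieties are reduced and defined over $\bbc$. Let $\chi$ be the Euler characteristic with compact support, so that $\chi(\bbc^m)=1$. For a constructible function $f$ on $Z$ with values in an abelian group, put $\int_Zf=\sum_c\chi(f^{-1}(c))\,c$. If $\phi:Z\to Z'$ has constructible graph, then $z'\mapsto\int_{\phi^{-1}(z')}f$ is constructible and has the same integral as $f$ (see \cite{Jo}). We call this Fubini's theorem.

A morphism of vector bundles on an irreducible variety has constant rank on a dense open subset. We also use the following standard fact.
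\begin{itemize}
\item[(L)] On an affine variety, a regular system of linear equations which has constant rank and is solvable at every point has a regular solution.
\end{itemize}
The next lemma is a classical statement of Hartogs type; compare \cite{Pal}.

\begin{lemma}\label{hartogs}
Let $O=\{\Delta\ne0\}$ be a principal open subset of $\bbc^l$. A function $f:O\to\bbc$ which is regular on $O\cap\ell$ for every line $\ell$ is regular.
\end{lemma}
\begin{proof}
We use induction on $l$ and write points as $(y,t)\in\bbc^{l-1}\times\bbc$. Thus $f(\cdot,t)$ is regular for each $t$. Since $\bbc$ is uncountable, there are $e,e'$ such that $\Delta(y,t)^ef(y,t)$ is a polynomial in $t$ of degree at most $e'$ for a Zariski dense set of $y$. Given $(y_0,t')\in O$, choose distinct $t_0,\dots,t_{e'}$ with $\Delta(y_0,t_j)\neq0$. Lagrange interpolation at the $t_j$ gives a regular function on the neighbourhood $\{\Delta(y,t)\prod_j\Delta(y,t_j)\ne0\}$ of $(y_0,t')$, which agrees with $f$ for a dense set of $y$. For fixed $t$ both functions are regular in $y$, so they agree on this neighbourhood.
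\end{proof}

\subsection{Extriangulated categories}
Let $(\mc,\bbe,\mathfrak s)$ be a $\bbc$-linear extriangulated category \cite{NP}. Exact categories and extension-closed subcategories of triangulated categories are examples. We always assume that $\mc$ is Krull--Schmidt: every object is a finite direct sum of objects with local endomorphism rings. For $\varepsilon\in\bbe(L,M)$ we write $M\xra{i}Y\xra{p}L$ for a conflation realizing $\varepsilon$, and $\mt(\varepsilon)=Y$. We need the following facts and their duals. They are Corollary 3.12, the realization axiom with (ET3) and its dual, the dual of (ET4), and Proposition 3.17 of \cite{NP}.
\begin{itemize}
\item[(E1)] For each $W$ there is an exact sequence
$$\mc(W,M)\to\mc(W,Y)\to\mc(W,L)\xra{g\mapsto g^*\varepsilon}\bbe(W,M)\to\bbe(W,Y)\to\bbe(W,L).$$
\item[(E2)] Let $M'\xra{i'}Y'\xra{p'}L'$ realize $\varepsilon'$. Any solution of one of the equations $bi=i'a$, $cp=p'b$, $a_*\varepsilon=c^*\varepsilon'$ extends to a solution $(a,b,c)$ of all three.
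\item[(E3)] Let $X\xra{f'}A\xra{f}A'$ and $X'\xra{g'}A'\xra{g}A''$ realize $\delta$ and $\delta'$. There are conflations $X\xra{d}N\xra{e}X'$ realizing $g'^*\delta$ and $N\xra{h}A\xra{gf}A''$ realizing a class $\delta''$, with $hd=f'$, $fh=g'e$, $e_*\delta''=\delta'$ and $g^*\delta''=d_*\delta$.
\item[(E4)] Let $Y\xra{f}A\xra{h'g}A''$, $A\xra{g}N\xra{g'}D$ and $A'\xra{h}N\xra{h'}A''$ be conflations, the first of class $\delta$. There is a conflation $Y\xra{d}A'\xra{g'h}D$ with $hd=gf$ whose class $\theta$ satisfies $g'^*\theta=-h'^*\delta$.
\end{itemize}
By (E3), deflations are closed under composition. Hence $(p,g)=(1,g)(p\oplus1)$ is a deflation whenever $p$ is one. Taking the second conflation in (E3) to be split, we also get:
\begin{itemize}
\item[(E5)] Let $N$ be the middle term of $(\zeta_1,\zeta_2)\in\bbe(Z_1\oplus Z_2,X)$, and let $X\xra{i_1}Y_1\to Z_1$ realize $\zeta_1$. There is a conflation $Y_1\to N\to Z_2$ realizing $i_{1*}\zeta_2$, compatible with the maps from $X$ and to $Z_1,Z_2$. The indices $1,2$ may be exchanged.
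\end{itemize}

\subsection{The cluster character}\label{setting}
We call $\mc$ \emph{2-Calabi--Yau} if the spaces $\bbe(X,Y)$ are finite-dimensional and there are perfect pairings $\bbe(X,Y)\times\bbe(Y,X)\to\bbc$ with
$$\langle f^*\varepsilon,\eta\rangle=\langle\varepsilon,f_*\eta\rangle,\qquad\langle g_*\varepsilon,\eta\rangle=\langle\varepsilon,g^*\eta\rangle .$$
A basic object $T=T_1\oplus\dots\oplus T_n$ is \emph{cluster-tilting} if $\bbe(T,T)=0$ and every object $X$ admits conflations
\begin{equation}\label{pres}
P_1\to P_0\to X,\qquad X\to P^0\to P^1
\end{equation}
with $P_0,P_1,P^0,P^1\in\add T$. We assume these two conditions except in Section \ref{constr}. Put $B=\End T$ and $F=\bbe(T,-)$. Then $FX$ is a finite-dimensional right $B$-module, with dimension vector $\udim FX=(\dim\bbe(T_j,X))_j$.

For $v\in\bbe(T^r,X)=(FX)^r$, let $\im v\subseteq FX$ be the submodule generated by the components of $v$. For $u\in\bbe(X,T^r)$, let $\ker u\subseteq FX$ be the largest submodule orthogonal to the components of $u$. If $r\ge\dim FX$, every submodule of $FX$ has both forms. Note that $\im f_*v=Ff(\im v)$ and $\ker f^*u=(Ff)^{-1}(\ker u)$.

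The next two lemmas are known in the settings of \cite{Pa1,Pl1,WWZ}. We prove them in ours.

\begin{lemma}\label{functor}
\begin{enumerate}
\item Each $FX$ is finitely presented. The functor $F$ is full, and a morphism $f$ with $Ff=0$ factors through $\add T$.
\item If $X\xra{b}X^v\to T^r$ realizes $v$, then $Fb$ is surjective with kernel $\im v$. If $T^r\to X_u\xra{a}X$ realizes $u$, then $Fa$ is injective with image $\ker u$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $\delta$ be the class of the second conflation in \eqref{pres}. By (E1), $\mc(T,P^0)\to\mc(T,P^1)\to FX\to0$ is a projective presentation. A module map lifts to such presentations, and then to a morphism by (E2). If $f:X\to X'$ and $Ff=0$, then $f_*\delta=0$, so $f$ factors through $P^0$.

(2) The statement on $Fb$ and the injectivity of $Fa$ follow from (E1) and $FT=0$. The transpose of $Fa$ is $a^*:\bbe(X,T)\to\bbe(X_u,T)$. Its kernel is $\{g_*u\mid g\in\mc(T^r,T)\}$, whose orthogonal space is $\ker u$.
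\end{proof}

Define $\ind X=[P_0]-[P_1]$ and $\coind X=[P^0]-[P^1]$ in $K_0(\add T)=\mathbb Z^n$.

\begin{lemma}\label{index}
These classes are well defined, and there is a linear map $\Phi:\mathbb Z^n\to\mathbb Z^n$ with $\ind X-\coind X=\Phi(\udim FX)$ for all $X$. For each conflation $M\xra iY\xra pL$,
$$\ind Y=\ind L+\ind M-\Phi(\udim\ker Fi).$$
\end{lemma}
\begin{proof}
The dual of (E5), applied to two presentations of $X$, gives $P_0\oplus P_1'\cong P_0'\oplus P_1$. So $\ind$ is well defined, and dually so is $\coind$.

Let $\varepsilon$ be the class of the given conflation. Suppose first that $Fi$ is injective, and take a presentation $P_1\to P_0\to L$. Then $\varepsilon$ pulls back to zero on $P_0$, so the dual of (E5) gives a conflation $P_1\to M\oplus P_0\to Y$. Combining it with a presentation of $M\oplus P_0$ by (E3), we get $\ind Y=\ind M+\ind L$. Dually, $\coind$ is additive when $Fp$ is surjective.

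Put $\theta=\ind-\coind$. Let $f:X\to X'$ with $Ff$ injective, and complete the inflation $X\to X'\oplus P^0$ to a conflation with third term $X''$. Every map $X\to T$ factors through this inflation, so by duality $FX'\to FX''$ is surjective. Therefore $FX''\cong\operatorname{coker}Ff$ and $\theta(X')=\theta(X)+\theta(X'')$. If $FX''=0$, the second conflation \eqref{pres} of $X''$ splits, so $X''\in\add T$ and $\theta(X'')=0$. By Lemma \ref{functor}, $\theta(X)$ thus depends only on the module $FX$ and is additive along its composition series. This gives $\Phi$.

In general, choose $v\in\bbe(T^r,M)$ with $\im v=\ker Fi$, and let $N$ be the middle term of $(\varepsilon,v)$. Since $i_*v=0$, (E5) gives $N\cong Y\oplus T^r$. It also gives a conflation $M^v\to N\to L$ with $FM^v\to FN$ injective. Hence $\ind Y+r[T]=\ind M^v+\ind L$. Finally $\coind M^v=\coind M+r[T]$, so $\ind M^v=\ind M+r[T]-\Phi(\udim\im v)$.
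\end{proof}

Let $\Gr(FM)$ be the variety of all submodules of $FM$. The \emph{cluster character} is
$$X_M=\int_{V\in\Gr(FM)}x^{\ind M-\Phi(\udim V)}\ \in\mathbb Z[x_1^{\pm1},\dots,x_n^{\pm1}].$$
This is the character used in \cite{Pl1,KPQ,DXZ}. The projective-injective summands of $T$, if there are any, give frozen variables.

\section{Morphisms of varieties induced by middle terms}\label{constr}
In this section $\mc$ is any Krull--Schmidt $\bbc$-linear extriangulated category, $T$ is any object and $F=\bbe(T,-)$. Modules are taken over a subalgebra $B_0\subseteq\End T$ with finitely many generators $\gamma_1,\dots,\gamma_s$.

\begin{theorem}\label{cones}
Suppose that $\bbe(L,M)$, $FL$ and $FM$ are finite-dimensional. Let $z\mapsto\varepsilon_z$ be a morphism from an irreducible variety $Z$ to $\bbe(L,M)$. Over a dense open subset of $Z$ there are $B_0$-module structures $E_z$ on a fixed vector space and homomorphisms
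$$FM\xra{\phi_z}E_z\xra{\psi_z}FL,$$
all regular in $z$, with the following property. For each $z$, some isomorphism $E_z\cong F\mt(\varepsilon_z)$ identifies $\psi_z$ with $Fp$ and $\phi_z$ with $F(ig)$ for an automorphism $g$ of $M$.
\end{theorem}

By Noetherian induction, $\bbe(L,M)$ then has a finite partition into locally closed subvarieties carrying such families. Recall from \cite{Pa2} that a Hom-finite triangulated category has \emph{constructible cones} if, for all $T,L,M$, the map sending $\varepsilon:L\to\Sigma M$ to the isomorphism class of the diagram
$$\mc(T,M)\to\mc(T,\mt(\varepsilon))\to\mc(T,L)\to\mc(T,\Sigma M)$$
of $\End T$-modules lifts to a constructible map into the varieties of such diagrams. The last arrow is linear in $\varepsilon$. So Theorem \ref{cones}, applied to $\Sigma T$, gives the following.

\begin{Cor}\label{palu}
Every Hom-finite Krull--Schmidt triangulated category over $\bbc$ has constructible cones.
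\end{Cor}

The rest of the section proves Theorem \ref{cones}. We shrink $Z$ freely.

\subsection{Radical extensions}
Call $\delta\in\bbe(X,N)$ \emph{invertible} if $\mt(\delta)=0$. By (E1), $\delta$ then induces bijections $\mc(W,X)\to\bbe(W,N)$ and $\mc(N,W)\to\bbe(X,W)$, and a ring isomorphism $\End X\cong\End N$. The class $g^*\delta$, for $g\in\End X$, is invertible exactly when $g$ is. Hence, for indecomposable $X$ and $N$, the non-invertible elements of $\bbe(X,N)$ form a subspace.

Fix decompositions of $L$ and $M$ into indecomposables. Call $\varepsilon\in\bbe(L,M)$ \emph{radical} if none of its components is invertible. The radical classes form a subspace, and a matrix of radical classes is radical.

\begin{lemma}\label{radical}
If $\varepsilon$ is radical and $\nu\in\End M$ satisfies $i\nu=0$, then $\nu\in\rad\End M$.
\end{lemma}
\begin{proof}
Otherwise some component of $\nu$ is an isomorphism. So there are a projection $\rho:M\to N$ onto one of the fixed summands and a section $\sigma$ of $\rho$ with $i\sigma=0$. Let $N\xra{i'}Y'\xra{p'}L$ realize $\rho_*\varepsilon$. By (E2), $i'\rho$ factors through $i$, so $i'=i'\rho\sigma=0$. By (E1), $p'$ is then a split monomorphism. Write $L\cong Y'\oplus X$, with projection $\pi:L\to X$. Then $\rho_*\varepsilon=\pi^*\delta$ for some $\delta\in\bbe(X,N)$, and $Y'\cong Y'\oplus\mt(\delta)$. Thus $\delta$ is invertible and $X$ is indecomposable. Some component of $\pi$ is an isomorphism, so some component of $\varepsilon$ is invertible. This is a contradiction.
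\end{proof}

It suffices to prove Theorem \ref{cones} for radical families. Indeed, if a component $\delta_z\in\bbe(X,N)$ of $\varepsilon_z$ is invertible for one $z$, it is invertible on a dense open set. There we can write
$$\varepsilon_z=\begin{pmatrix}\delta_z&f_z^*\delta_z\\ g_{z*}\delta_z&\varepsilon_z'\end{pmatrix}\in\bbe(X\oplus L',N\oplus M').$$
The maps $f_z$ and $g_z$ lie in the finite-dimensional spaces $\mc(L',X)\cong\bbe(L',N)$ and $\mc(N,M')\cong\bbe(X,M')$, and they are regular in $z$ by (L). Regular unitriangular automorphisms of $L$ and $M$ transform $\varepsilon_z$ into $\delta_z\oplus(\varepsilon'_z-g_{z*}f_z^*\delta_z)$. Since $\mt(\delta_z)=0$, induction on the number of summands of $M$ applies. From now on all $\varepsilon_z$ are radical.

\subsection{Admissible sections}
Let $\omega=(\omega_0,\dots,\omega_m)\in\bbe(L^{m+1},M)$ be realized by $M\xra{i_1}A_1\xra{q}L^{m+1}$. Let $\iota:L\to L^{m+1}$ be a column of scalars with first entry $1$. Let $\pi:L^{m+1}\to L^m$ be a cokernel of $\iota$, and let $\sigma$ be a section of $\pi$. By (E3), the class $\varepsilon=\iota^*\omega$ has a realization $M\xra iY\xra pL$ and there is a conflation
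\begin{equation}\label{first}
Y\xra{j_1}A_1\xra{\pi q}L^m\quad\text{of class }\theta_1=i_*\sigma^*\omega,\qquad j_1i=i_1,\quad qj_1=\iota p.
\end{equation}
By (E1) we obtain
$$\im Fp=\{y\in FL\mid F\iota(y)\in\im Fq\},\qquad\ker Fi=\{g^*\varepsilon\mid g\in\mc(T,L)\}.$$
Take $\omega_0=0$, and let $\omega_1,\dots,\omega_m$ be a basis of $\bbe(L,M)$. We see that the spaces $K_z=\im Fp$ and $I_z=\ker Fi$ attached to $\varepsilon_z$ are a kernel and an image of regular families of linear maps. For $I_z$, note that $\mc(T,L)$ acts through a finite-dimensional quotient. Put $C_z=FM/I_z$.

Let $J\subseteq\End_{B_0}(FM)$ be the image of $\rad\End M$. It is a finite-dimensional nilpotent algebra. Put
$$\mj_z=\{\nu\in J\mid\nu I_z\subseteq I_z\},\qquad\mh_z=\mathrm{Ext}^1_R(K_z,C_z),$$
where $R$ is the free algebra on $\gamma_1,\dots,\gamma_s$. Thus $\mh_z$ is the cokernel of the commutator map $\Hom_\bbc(K_z,C_z)\to\Hom_\bbc(K_z,C_z)^s$, and $\mj_z$ acts on it through $C_z$. After shrinking $Z$, we may assume that $Z$ is affine and that $K,I,C,\mj,\mh$ are trivial vector bundles.

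Let $e_z\in\mh_z$ be the class of $0\to C_z\to F\mt(\varepsilon_z)\to K_z\to0$. We do not claim that $e_z$ is regular in $z$. Call a regular section $e'$ of $\mh$ \emph{admissible} if $e'_z\in(1+\mj_z)e_z$ for every $z$. If $e'$ is admissible, lift it to a regular cocycle by (L). This defines a module structure $E_z$ on $C_z\oplus K_z$. Since $1+J$ is induced by automorphisms of $M$, this family is as required in Theorem \ref{cones}. So we only have to find an admissible section over a dense open set.

\subsection{Families over a line}
\begin{Prop}\label{line}
Let $\varepsilon_t=\sum_{l=0}^m t^l\omega_l$ with all $\omega_l$ radical. Let $O\subseteq\bbc$ be a nonempty Zariski open set on which $K_t,I_t,\mj_t,\mh_t$ have constant dimension. Then there is an admissible section over $O$.
\end{Prop}
\begin{proof}
\emph{Step 1: reflections.} In \eqref{first} take $\iota_t=(1,t,\dots,t^m)^{tr}$ and
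$$\pi_t(y_0,\dots,y_m)=(y_1-ty_0,\dots,y_m-ty_{m-1}).$$
There is a section $\sigma_t$, polynomial in $t$, with $\sigma_t\pi_t=1-\iota_t\mathrm{pr}_0$. Put $A_0=L^m$ and write $\pi_tq=\alpha_1-t\beta_1$.

We construct objects $A_k$ and maps $\alpha_k,\beta_k:A_k\to A_{k-1}$, independent of $t$, and for each $t$ a conflation
\begin{equation}\label{kth}
Y\xra{j_k}A_k\xra{\alpha_k-t\beta_k}A_{k-1}\quad\text{of class }\theta_k,\qquad Y=\mt(\varepsilon_t).
\end{equation}
For $k=1$ this is \eqref{first}. Given \eqref{kth}, the map $\alpha_k$ is a deflation (take $t=0$), so there is a conflation
\begin{equation}\label{reflect}
A_{k+1}\xra{(\beta_{k+1},\alpha_{k+1})^{tr}}A_k\oplus A_k\xra{(\alpha_k,-\beta_k)}A_{k-1}.
\end{equation}
Apply (E4) to \eqref{kth}, to the split conflation with maps $(1,t)^{tr}$ and $(-t,1)$, and to \eqref{reflect}. We get \eqref{kth} for $k+1$. Moreover
$$\alpha_k\beta_{k+1}=\beta_k\alpha_{k+1},\qquad\beta_{k+1}j_{k+1}=j_k,\qquad\theta_{k+1}=\beta_k^*\theta_k .$$
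By (E1) and induction, all $FA_k$ are finite-dimensional.

\emph{Step 2: for large $k$, the map $Fj_k$ is injective for all $t\in O$.} The kernel of $Fj_k$ consists of the elements
$$g^*\theta_k=Fi\big((\sigma_t\beta_1\cdots\beta_{k-1}g)^*\omega\big),\qquad g\in\mc(T,A_{k-1}).$$
Consider the polynomials $h(t)\in(FM)^*[t]$ with $h(t)(I_t)=0$ for all $t$. They form the kernel of a map of free $\bbc[t]$-modules of finite rank, hence a direct summand. So the values of a basis span the annihilator of $I_t$ wherever $\dim I_t$ is generic, and in particular on $O$. For such an $h$, define functionals on $\mc(T,A_{k-1})$ by
$$h_k(t)(g)=h(t)\big((\sigma_t\beta_1\cdots\beta_{k-1}g)^*\omega\big).$$
They are polynomial in $t$, and it suffices to show that $h_k=0$ for large $k$.

Since $q^*\omega=0$, we have $(\sigma_t\pi_tqg)^*\omega=-(\mathrm{pr}_0\,qg)^*\varepsilon_t\in I_t$. This is the case $k=1$ of the identity
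$$h_k(t)\circ(\alpha_k-t\beta_k)=0.$$
The general case follows from $h_{k+1}=h_k\circ\beta_k$ and $\beta_k(\alpha_{k+1}-t\beta_{k+1})=(\alpha_k-t\beta_k)\beta_{k+1}$. The identity gives $t\,h_{k+1}(t)=h_k(t)\circ\alpha_k$. So the degree of $h_k$ drops at each step until $h_k=0$.

Fix such a $k$. For $t\in O$, the map $Fj_k$ identifies $FY$ with
$$E_t=\ker F(\alpha_k-t\beta_k)\subseteq FA_k.$$
These submodules have constant dimension $\dim K_t+\dim C_t$, so they form a vector bundle over $O$. The map $Fp$ corresponds to the restriction of $F(\mathrm{pr}_0\,q\beta_2\cdots\beta_k)$.

\emph{Step 3: the map from $FM$.} We construct polynomials $i_l(t)\in\mc(M,A_l)[t]$ with $(\alpha_l-t\beta_l)i_l(t)=0$, starting from the constant $i_1$. Given $i_l(t)$, the coefficients of $(i_l(t),t\,i_l(t))^{tr}$ are killed by $(\alpha_l,-\beta_l)$. So they lift along \eqref{reflect}. This defines $i_{l+1}(t)$, with $\beta_{l+1}i_{l+1}(t)=i_l(t)$ and $\alpha_{l+1}i_{l+1}(t)=t\,i_l(t)$.

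For fixed $t$ we have $i_k(t)=j_ki'$ for some $i':M\to Y$. Applying $\beta_2\cdots\beta_k$ gives $j_1i'=i_1$. Hence $\iota_tpi'=qi_1=0$, so $i'=i(1+\nu)$ for some $\nu\in\End M$, and then $i_1\nu=0$. Since $\omega$ is radical, Lemma \ref{radical} gives $\nu\in\rad\End M$. Thus the regular family $\phi_t=F(i_k(t)):FM\to E_t$ corresponds to $Fi\circ(1+\nu_t)$ for some $\nu_t\in J$.

Consider the linear system $\phi_t(1+\mu)|_{I_t}=0$ for $\mu\in J$. It has the solution $1+\mu=(1+\nu_t)^{-1}$. The solutions of the homogeneous system form the space $(1+\nu_t)^{-1}\mj_t$, which has constant dimension. By (L) there is a regular solution $\mu_t$. The map $\phi_t(1+\mu_t)$ corresponds to $Fi\circ(1+\nu_t')$ with $\nu'_t\in\mj_t$. It defines a regular family of extensions $0\to C_t\to E_t\to K_t\to0$ of class $(1+\nu'_t)^{-1}e_t$.
\end{proof}

\subsection{Families over an arbitrary base}
\begin{Prop}\label{affine}
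Suppose that $Z$ is a principal open subset of $\bbc^l$ and that $\varepsilon_z$ is polynomial in $z$. Then there is an admissible section over a dense open subset of $Z$.
\end{Prop}
\begin{proof}
Put $\mh^k_z=\mj_z^k\mh_z$, which is zero for large $k$. By induction on $k$, we find over a dense open set a regular section $f$ with
$$f_z\in(1+\mj_z)e_z+\mh^k_z\quad\text{for all }z.$$
For $k=0$ take $f=0$. Given $f$ for $k$, shrink $Z$ to a principal open set on which $\mh^k$, $\mj f+\mh^k$ and $\mathcal N=\mj f+\mh^{k+1}$ are subbundles and $\mh/\mathcal N$ is trivial.

For each $z$ choose $e'_z\in(1+\mj_z)e_z$ with $e'_z-f_z\in\mh_z^k$. Let $d_z$ be the class of $e'_z-f_z$ in $\mh_z/\mathcal N_z$. It does not depend on the choice, because for $\nu\in\mj_z$
$$(1+\nu)e'_z-e'_z=\nu f_z+\nu(e'_z-f_z)\in\mathcal N_z .$$

We claim that $d$ is regular on each line. By Proposition \ref{line}, the part of the line lying in $Z$ carries an admissible section $r$. The linear system $(1+\nu)r_t\equiv f_t\pmod{\mh_t^k}$ for $\nu\in\mj_t$ is solvable at every point. It follows that $\mj_tr_t+\mh_t^k=\mj_tf_t+\mh_t^k$, so the system has constant rank. By (L) it has a regular solution $\nu_t$. Then $d_t$ is the class of $(1+\nu_t)r_t-f_t$, which proves the claim.

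By Lemma \ref{hartogs}, $d$ is regular. Lift it to a regular section $\tilde d$ of $\mh$. Then
$$f_z+\tilde d_z-e'_z\in\mathcal N_z=\mj_ze'_z+\mh_z^{k+1}.$$
So $f+\tilde d$ has the required property for $k+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cones}]
After shrinking $Z$, there is a finite \'etale map $\kappa:Z\to O$ onto a principal open set $O=\{\Delta\neq0\}\subseteq\bbc^l$, such that $\bbc[Z]$ is free over $\bbc[O]$, say of rank $d$. Fix a basis. Multiplication by $\varepsilon\in\bbe(L,M)\otimes\bbc[Z]$ is then a matrix, that is, a radical family $\hat\varepsilon_y\in\bbe(L^d,M^d)$ for $y\in O$. Multiplying $\varepsilon_z$ by a power of $\Delta(\kappa z)$ only rescales $p$, so we may assume that $\hat\varepsilon$ is polynomial. By Proposition \ref{affine}, after further shrinking, $\hat\varepsilon$ has an admissible section $\hat f$. We mark its other data with hats as well.

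The fibre of $\bbc[Z]$ at $y=\kappa z$ is the algebra $\bbc^d$ of functions on $\kappa^{-1}(y)$. Let $a_z:\bbc\to\bbc^d$ be given by the idempotent of $z$, and let $b_z:\bbc^d\to\bbc$ be evaluation at $z$. Both are regular in $z$ because $\kappa$ is \'etale, and $b_za_z=1$. Acting on $L$ and $M$, they define morphisms of extensions $\varepsilon_z\to\hat\varepsilon_y\to\varepsilon_z$. By (E2) they induce maps between the modules $K$, $I$ and $C$ of the two families, and $a_z^*\hat e_y=a_{z*}e_z$.

Write $\hat f_y=(1+\nu)\hat e_y$ with $\nu\in\hat\mj_y$. Then
$$b_{z*}a_z^*\hat f_{\kappa z}=(1+b_z\nu a_z)e_z .$$
Since $\nu$ is a matrix with entries in $J$, we have $b_z\nu a_z\in\mj_z$. The left side is regular in $z$, so it is an admissible section for $\varepsilon$.
\end{proof}

\section{Lifting of submodules and orthogonality}\label{orth}
We return to the assumptions of Section \ref{setting}. Fix $L$ and $M$, and put $\mg=\Gr(FL)\times\Gr(FM)$. Let $(U,V)\in\mg$ and $\varepsilon\in\bbe(L,M)$. A \emph{lift} of $(U,V)$ along $\varepsilon$ is a submodule $W\subseteq FY$ with $Fp(W)=U$ and $(Fi)^{-1}(W)=V$. Let $\Lambda(U,V)\subseteq\bbe(L,M)$ be the set of $\varepsilon$ along which a lift exists. Exchanging $L$ and $M$, we define $\Lambda'(V,U)\subseteq\bbe(M,L)$.

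\subsection{The description of $\Lambda(U,V)$}
Choose $u\in\bbe(L,T^r)$ with $\ker u=U$ and $v\in\bbe(T^r,M)$ with $\im v=V$. Let $a:L_u\to L$ and $b:M\to M^v$ be as in Lemma \ref{functor}, and put
$$\xi=\begin{pmatrix}\varepsilon&v\\u&0\end{pmatrix}\in\bbe(L\oplus T^r,M\oplus T^r).$$

\begin{lemma}\label{lift}
The following are equivalent:
\begin{enumerate}
\item $\varepsilon\in\Lambda(U,V)$;
\item $b_*a^*\varepsilon=0$;
\item $F\mt(\xi)\cong U\oplus FM/V$.
\end{enumerate}
In this case the lifts form an affine space under $\Hom_B(U,FM/V)$.
\end{lemma}
\begin{proof}
Let $Y'$ be the middle term of $(\varepsilon,u)^{tr}$. The dual of (E5) gives conflations $T^r\to Y'\to Y$ realizing $p^*u$ and $M\xra{i'}Y'\to L_u$ realizing $a^*\varepsilon$. Let $Y''$ be the middle term of $(a^*\varepsilon,v)$. Then (E5) gives conflations $Y'\to Y''\to T^r$ realizing $i'_*v$ and $M^v\to Y''\xra{p''}L_u$ realizing $\bar\varepsilon=b_*a^*\varepsilon$. Applying (E5) to the two columns of $\xi$, we also get $\mt(\xi)\cong\mt(i'_*v)=Y''$. By Lemma \ref{functor}(2), $F$ sends the conflation of $\bar\varepsilon$ to the exact sequence
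\begin{equation}\label{sub}
FM/V\longrightarrow(Fp)^{-1}(U)/Fi(V)\longrightarrow U.
\end{equation}

The lifts correspond to the submodules of the middle term which map onto $U$ and have zero preimage in $FM/V$. These exist exactly when \eqref{sub} is a split short exact sequence, and they are then the images of its sections. This proves the last assertion and shows that (2) implies (1) and (1) implies (3).

Assume (3). Comparing dimensions, \eqref{sub} is short exact. Applying $\Hom_B(U,-)$ and comparing dimensions again, it splits; this is the argument for Miyata's criterion \cite{Mi}. By Lemma \ref{functor}(1) we can write $1_{L_u}=p''s+cd$ with $s:L_u\to Y''$, $d:L_u\to P$, $c:P\to L_u$ and $P\in\add T$. The class $c^*\bar\varepsilon$ lies in the kernel of $\bbe(P,M^v)\to\bbe(P,Y'')$, which is zero since \eqref{sub} is short exact. As $p''^*\bar\varepsilon=0$, we get $\bar\varepsilon=0$.
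\end{proof}

Theorem \ref{cones} determines $Fi$ only up to an automorphism of $M$, which may move $V$. Condition (3) avoids this difficulty.

\begin{Prop}\label{incidence}
The set $\{(\varepsilon,U,V)\in\bbe(L,M)\times\mg\mid\varepsilon\in\Lambda(U,V)\}$ is constructible.
\end{Prop}
\begin{proof}
Let $\mathfrak a_L,\mathfrak a_M\subseteq B$ be the annihilators of $FL$ and $FM$. The module $B/\mathfrak a_L$ embeds in a power of $FL$, so it is finitely presented by Lemma \ref{functor}. Hence $\mathfrak a_L$ is a finitely generated right ideal, and $\bar B=B/\mathfrak a_L\mathfrak a_M$ is finite-dimensional. The modules $FL$, $FM$ and all $F\mt(\xi)$ are $\bar B$-modules. Choose a finitely generated subalgebra $B_0\subseteq B$ mapping onto $\bar B$, and fix $r\geq\dim FL+\dim FM$.

Apply Theorem \ref{cones} to $\bbe(L\oplus T^r,M\oplus T^r)$. On the pieces of a finite partition, condition (3) says that some invertible matrix intertwines two regular families of $B_0$-modules. By Chevalley's theorem, the set of $(\varepsilon,u,v,U,V)$ satisfying $\ker u=U$, $\im v=V$ and (3) is constructible. By Lemma \ref{lift}, our set is its projection.
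\end{proof}

\subsection{Orthogonality}
In the Hom-finite triangulated case the next statement is due to Palu \cite{Pa1,Pa2}; see also \cite[Section 2.1]{XXY}.

\begin{Prop}\label{perp}
$\Lambda(U,V)$ is a linear subspace, and $\Lambda'(V,U)=\Lambda(U,V)^\perp$.
\end{Prop}
\begin{proof}
By Lemma \ref{lift}, $\Lambda(U,V)=\ker(b_*a^*)$. So for any choice of $u$ and $v$,
$$\Lambda(U,V)^\perp=\{a_*b^*\eta_0\mid\eta_0\in\bbe(M^v,L_u)\}.$$
Similarly $\Lambda'(V,U)=\ker(b'_*a'^*)$, where $a'$ is a map to $M$ with $\im Fa'=V$ and $b'$ is a map from $L$ with $\ker Fb'=U$. The composites $b'a$ and $ba'$ are killed by $F$, so they factor through $\add T$. Since $\bbe(T,T)=0$, we get $(b'a)_*(ba')^*\eta_0=0$. Thus $\Lambda(U,V)^\perp\subseteq\Lambda'(V,U)$.

Conversely, let $L\xra{i}Y\xra{p}M$ realize $\eta$, and let $W\subseteq FY$ be a lift of $(V,U)$. Take $r\geq\dim FY$ and $w\in\bbe(Y,T^r)$ with $\ker w=W$. Then $u=i^*w$ satisfies $\ker u=U$. By (E3) there is a conflation $L_u\to Y_w\xra{p_1}M$ of class $\eta_1$ with $a_*\eta_1=\eta$, and $\im Fp_1=Fp(W)=V$. Choose $v_1\in\bbe(T^r,Y_w)$ with $\im v_1=FY_w$. Then $v=p_{1*}v_1$ satisfies $\im v=V$. The dual of (E3), applied to $\eta_1$ and $v_1$, gives $\eta_0\in\bbe(M^v,L_u)$ with $b^*\eta_0=\eta_1$. Hence $\eta=a_*b^*\eta_0$.
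\end{proof}

\section{Main theorem and proof}\label{mainsec}
\subsection{The main theorem}
\begin{theorem}\label{main}
Let $\mc$ be a Krull--Schmidt 2-Calabi--Yau extriangulated category over $\bbc$ with a cluster-tilting object, and let $L,M$ be objects of $\mc$. Then $[\varepsilon]\mapsto X_{\mt(\varepsilon)}$ is a constructible function on $\bbp\bbe(L,M)$. For every constructible subset $S\subseteq\bbp\bbe(L,M)$,
\begin{equation}\label{formula}
\chi(S)\,X_LX_M=\int_{[\varepsilon]\in S}X_{\mt(\varepsilon)}+\int_{[\eta]\in\bbp\bbe(M,L)}\chi(S\setminus\bbp\eta^\perp)\,X_{\mt(\eta)}.
\end{equation}
In particular, \eqref{KPQ} holds for every subspace of $\bbe(L,M)$, and for every $\varepsilon\neq0$,
\begin{equation}\label{point}
X_LX_M=X_{\mt(\varepsilon)}+\int_{\{\eta\,\mid\,\langle\varepsilon,\eta\rangle=1\}}X_{\mt(\eta)}.
\end{equation}
\end{theorem}
\begin{proof}
For $(U,V)\in\mg$ put $w(U,V)=x^{\ind L+\ind M-\Phi(\udim U+\udim V)}$. Then $X_LX_M=\int_\mg w$.

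If $W\subseteq FY$ is a lift of $(U,V)$ along $\varepsilon$, then
$$\udim W=\udim U+\udim V-\udim\ker Fi.$$
By Lemma \ref{index}, $x^{\ind Y-\Phi(\udim W)}=w(U,V)$. By Lemma \ref{lift}, the nonempty fibres of the map $\Gr(FY)\to\mg$, $W\mapsto(Fp(W),(Fi)^{-1}(W))$, are affine spaces. Fubini's theorem and Proposition \ref{perp} now give
\begin{equation}\label{char}
X_{\mt(\varepsilon)}=\int_{\{(U,V)\,\mid\,\varepsilon\in\Lambda(U,V)\}}w,\qquad
X_{\mt(\eta)}=\int_{\{(U,V)\,\mid\,\eta\in\Lambda(U,V)^\perp\}}w.
\end{equation}
Both functions are invariant under nonzero scalars. They are constructible by Proposition \ref{incidence}, applied to $(L,M)$ and to $(M,L)$.

Fix $\varepsilon\ne0$. For any subspace $\Lambda\subseteq\bbe(L,M)$, the set $\{\eta\in\Lambda^\perp\mid\langle\varepsilon,\eta\rangle=1\}$ is empty if $\varepsilon\in\Lambda$, and is an affine space otherwise. Hence
$$1=1_{\Lambda}(\varepsilon)+\chi\{\eta\in\Lambda^\perp\mid\langle\varepsilon,\eta\rangle=1\}.$$
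Take $\Lambda=\Lambda(U,V)$, multiply by $w(U,V)$ and integrate over $\mg$. By Proposition \ref{incidence} we may exchange the order of integration, and \eqref{char} yields \eqref{point}.

The hyperplane $\langle\varepsilon,\eta\rangle=1$ is isomorphic to $\bbp\bbe(M,L)\setminus\bbp\varepsilon^\perp$. So integrating \eqref{point} over $[\varepsilon]\in S$ gives \eqref{formula}. Finally, let $S=\bbp V$ for a subspace $V\subseteq\bbe(L,M)$. Then $S\setminus\bbp\eta^\perp$ is empty for $\eta\in V^\perp$ and is an affine space otherwise. This gives \eqref{KPQ}.
\end{proof}

Let $(Q,W)$ be a quiver with potential and $\Gamma$ its complete Ginzburg dg algebra. The cluster category $\mc_{Q,W}$ is the idempotent completion of $\mathrm{per}\,\Gamma/\mathcal D_{fd}\Gamma$. Plamondon's category $\mathcal D_{Q,W}$ is its full subcategory of objects $X$ which admit triangles \eqref{pres} for $T=\Gamma$ and have $\Hom(\Gamma,\Sigma X)$ finite-dimensional.

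\begin{Cor}\label{cases}
Theorem \ref{main} applies to the following categories over $\bbc$.
\begin{enumerate}
\item Every Krull--Schmidt 2-Calabi--Yau triangulated or Frobenius extriangulated category with a basic object $T$ such that $\add T$ is functorially finite and equals $\{X\mid\bbe(T,X)=0\}$.
\item The category $\mathcal D_{Q,W}$, for every quiver with potential $(Q,W)$.
\end{enumerate}
\end{Cor}
\begin{proof}
(1) Projective objects lie in $\add T$. So a right $\add T$-approximation can be enlarged to a deflation $P_0\to X$. By (E1), the first term $P_1$ of its conflation has $FP_1=0$, so $P_1\in\add T$. The second conflation in \eqref{pres} is obtained dually.

(2) By \cite[Sections 2 and 3]{Pl1}, $\Gamma$ is rigid, and $\mathcal D_{Q,W}$ is Krull--Schmidt and carries non-degenerate bifunctorial pairings $\Hom(L,\Sigma M)\times\Hom(M,\Sigma L)\to\bbc$. Keller and Wu \cite{KW} prove that the Higgs category of an ice quiver with potential is closed under extensions. With no frozen vertices it is $\mathcal D_{Q,W}$, which is therefore extriangulated.

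It remains to see that $\bbe(L,M)$ is finite-dimensional. Take presentations $P_1\to P_0\to L$, of class $\delta$, and $P_1'\to P_0'\to M$. The kernel of $\bbe(L,M)\to\bbe(P_0,M)$ consists of the classes $g_*\delta$ with $g:P_1\to M$. Each such $g$ factors through $P_0'$. So this kernel is orthogonal to the kernel of $\bbe(M,L)\to\bbe(P_0',L)$, which has finite codimension. By non-degeneracy it is finite-dimensional, and hence so is $\bbe(L,M)$.
\end{proof}

\begin{remark}
Case (1) contains the formulas of \cite{Pa2,KPQ,DXZ}, now without the constructibility hypothesis. For the cluster category of an acyclic quiver and $S=\bbp\bbe(L,M)$, formula \eqref{formula} is the theorem of \cite{XX,Xu} in the form given by Palu. The Hom-finite examples in common use were already known to have constructible cones, so the new concrete cases are mainly those in (2). When $\dim\bbe(L,M)=1$, case (2) is Plamondon's formula \cite{Pl1}. We do not treat quantum characters; for acyclic quivers see \cite{CDZ}.
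\end{remark}

\subsection{An example}
Let $Q$ be the oriented cycle with three vertices and let $W=0$. Then $B$ is the completed path algebra, so $\mathcal D_{Q,0}$ is not Hom-finite. Every finite-dimensional $B$-module has the form $FM$ \cite[Section 4]{Pl2}. Choose $M$ such that $FM$ is uniserial of length $3m$ with top at the vertex $1$, and take $L=T_1$. Then $\bbe(L,M)$ is the component of $FM$ at the vertex $1$, which has dimension $m$.

The exchange triangles of \cite{KY} show that $\Phi$ sends the $j$-th basis vector to $\pm([T_{j+1}]-[T_{j-1}])$, with a sign independent of $j$. So $\Phi(1,1,1)=0$. Let $V_l\subseteq FM$ be the submodule of length $l$, and put
$$c=\sum_{l=0}^2x^{-\Phi(\udim V_l)},\qquad y=x_1x^{\ind M}.$$
Then $X_LX_M=y(1+mc)$.

Let $\varepsilon\in\bbe(L,M)$ generate $V_{3k}$, where $1\le k\le m$. We have $\varepsilon\in\Lambda(0,V)$ exactly when $\varepsilon\in V$, so \eqref{char} gives
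$$X_{\mt(\varepsilon)}=y\big(1+(m-k)c\big).$$
For $\eta\neq0$, let $j$ be the largest integer such that $\eta$ is orthogonal to $V_{3j}$. Then $X_{\mt(\eta)}=y(j+1)c$. Inside the hyperplane $\langle\varepsilon,\eta\rangle=1$, the classes orthogonal to $V_{3j}$ form an affine space for $j<k$ and the empty set for $j\geq k$. So the stratum with $j=k-1$ has Euler characteristic $1$, and all the others have Euler characteristic $0$. The integral in \eqref{point} is therefore $ykc$, and the two terms add up to $y(1+mc)$, as Theorem \ref{main} asserts.

\end{document}
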